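\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\fin}{\mathrm{Fin}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Maj}{Maj}

\begin{document}

\title[The two sides of the Debs--Saint Raymond conjecture]{The two sides of the conjecture of\\ Debs and Saint Raymond}
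\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
G. Debs and J. Saint Raymond conjectured that an analytic ideal has Borel separation rank at least $\alpha$ exactly when it contains an isomorphic copy of $\mathrm{Fin}_\alpha$. A. Kwela refuted this for $\alpha=\omega$ and $\alpha=3$. We study both sides of the conjecture, at all countable levels, for ideals with an $\omega^\omega$-base. This class includes all ideals of countable type, all $\mathrm{Fin}_\alpha$ and both of Kwela's counterexamples.

We prove that in this class the conjecture is true for every $\alpha$ once bijections are replaced by continuous monotone maps preserving complements. Equivalently, it is true as stated once $\mathrm{Fin}_\alpha$ is replaced, for $\alpha\geq2$, by an explicit ideal $\mathrm{Maj}(\mathrm{Fin}_\alpha)$. Every such ideal of rank $\alpha$ generates exactly the functions of Borel class $\alpha$ on every metrizable space. We also characterize the presence of a copy of Kat\v{e}tov's ideal $\mathrm{Fin}^\alpha$, for every $\alpha$, by a guessing game. Finally, we show that the rank is additive under Fubini products of arbitrary analytic ideals.
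\end{abstract}

\maketitle

\section{Introduction}

An analytic ideal $\I$ can be separated from its dual filter $\I^\star$ by a Borel set. G. Debs and J. Saint Raymond \cite{Debs} measured the complexity of such a set by the rank
$$\rk(\I)=\min\left\{\alpha<\omega_1:\ \exists_{\mathcal{S}\in\bS^0_{1+\alpha}}\ \left(\I\subseteq\mathcal{S}\ \text{ and }\ \I^\star\cap\mathcal{S}=\emptyset\right)\right\}.$$
They proved that on a zero-dimensional Polish space the $\I$-pointwise limits of sequences of continuous real functions are exactly the functions of Borel class $\rk(\I)$. Starting from the ideals $\fin^\alpha$ of M. Kat\v{e}tov \cite{Katetov}, they also built an ideal $\fin_\alpha$ of each rank $0<\alpha<\omega_1$ and proposed the following.

\begin{conjecture}[{\cite[Conjecture 7.8]{Debs}}]
\label{hip}
For every analytic ideal $\I$, the inequality $\rk(\I)\geq\alpha$ is equivalent to $\fin_\alpha\sqsubseteq\I$.
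\end{conjecture}

Here $\sqsubseteq$ stands for containing an isomorphic copy. The conjecture holds for $\alpha\leq2$ (\cite[Theorem 7.5]{Debs} and \cite[Theorem 4]{Reclaw}). A. Kwela disproved it for $\alpha=\omega$ with an ideal $\fin'_\omega$ \cite{IndLim}, and then for $\alpha=3$ with an ideal $\mathcal{CEI}$ \cite{Kwela3}. Another counterexample for $\alpha=\omega$ is due to J. Pelayo G\'omez \cite{Pelayo}.

These examples leave three questions. What structure does a large rank force in an ideal? What prevents an ideal from containing $\fin^\alpha$, if it is not its rank? Can zero-dimensionality be removed from the theorem on ideal limits, as the conjecture predicts?

We answer all three, for all countable $\alpha$, for ideals with an $\omega^\omega$-base, that is, with a cofinal family indexed monotonically by $\omega^\omega$. This class is closed under Fubini sums, restrictions, countable intersections and countable inductive limits. It contains every $\fin_\alpha$, the three counterexamples above, and the duals of all free filters of countable type in the sense of \cite{MPW}.

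Write $\J\leq_M\I$ if some continuous map between the power sets preserves inclusion and complements and sends $\J$ into $\I$. If the map were also required to preserve unions, this would be the Kat\v{e}tov order. Our first main result (Theorem \ref{main} and Corollary \ref{modified}) says that ideals with an $\omega^\omega$-base are completely classified under $\leq_M$ by their rank. In particular, for such an $\I$ and $2\leq\alpha<\omega_1$,
$$\rk(\I)\geq\alpha\quad\Longleftrightarrow\quad\fin_\alpha\leq_M\I\quad\Longleftrightarrow\quad\Maj(\fin_\alpha)\sqsubseteq\I,$$
where $\Maj(\fin_\alpha)$ is an explicit analytic ideal on a set of finite voting rules. The same method shows that on \emph{every metrizable space} the $\I$-limits of continuous functions are exactly the functions of Borel class $\rk(\I)$ (Theorem \ref{limits}).

Our second main result (Theorem \ref{hats}) concerns the other side of the conjecture. A member of $\I$ is presented as a union $\bigcup_{i\in\omega}A_i$. Player $i$ sees all these sets except $A_i$ and guesses an upper bound for the least number outside the union. We prove that $\fin^n\not\sqsubseteq\I$ if and only if the players have a measurable strategy under which fewer than $n$ of them are ever wrong. With a transfinite way of counting errors, the same holds for every $\fin^\alpha$. For $n=2$ such a strategy amounts to a $\bS^0_2$ separation of $\I$ from $\I^\star$, which explains why the conjecture starts out true. Beyond that level the two invariants are independent (Theorem \ref{independent}).

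The base is used essentially in these proofs, and we do not claim these equivalences for arbitrary analytic ideals. Our last result needs no base: $\rk(\I\otimes\J)=\rk(\J)+\rk(\I)$ for all analytic $\I$ and $\J$ (Theorem \ref{fubini}). This closes the gap between the bounds in \cite[Proposition 4.4]{Debs}. The case where $\I$ is Borel of rank $1$ is due to Kwela and I. Rec\l{}aw \cite{zReclawem}.

Some of our tools are modelled on ideas from other areas. The relations $\perp_\xi$ of Section 3 count rounds in an infinite form of the monotone communication game of Karchmer and Wigderson \cite{KW}. E. Leach \cite{Leach} has used infinite games of this kind to characterize separation by monotone Borel circuits. Lemma \ref{wadge} is an analogue of Wadge's lemma \cite[21.14]{Kechris}. The guessing game follows the pattern of multiparty protocols \cite{CFL} and hat problems \cite{HT}.

Section 2 fixes notation and records basic facts about $\omega^\omega$-bases. In Section 3 we compute the rank from a base and describe ideal limits. The two main results are proved in Sections 4 and 5 and compared in Section 6. Section 7 treats Fubini sums.

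\section{Preliminaries}

\subsection{Basic notions}

An ideal on a countably infinite set $X=\dom(\I)$ is a family $\I\subseteq\cP(X)$ which is closed under subsets and finite unions, contains the finite sets and omits $X$. We put $\I^\star=\{X\setminus A:A\in\I\}$ and give $\cP(X)$ the topology of $2^X$. When convenient, we identify $X$ with $\omega$ through a fixed enumeration. For $A\subsetneq\omega$ let
$$\mu(A)=\min(\omega\setminus A).$$

For ideals $\I$ and $\J$ we write:
\begin{itemize}
\item $\J\leq_K\I$ if there is $f:\dom(\I)\to\dom(\J)$ with $f^{-1}[A]\in\I$ for all $A\in\J$;
\item $\J\sqsubseteq\I$ if there is a bijection $f$ with this property;
\item $\J\leq_M\I$ if there is a continuous $\Phi:\cP(\dom(\J))\to\cP(\dom(\I))$ such that $\Phi[\J]\subseteq\I$, $\Phi(A^c)=\Phi(A)^c$ for all $A$, and $\Phi(A)\subseteq\Phi(B)$ whenever $A\subseteq B$.
\end{itemize}
These relations are transitive and each implies the next one. For analytic ideals the last one implies $\rk(\J)\leq\rk(\I)$. Every analytic ideal has rank at least $1$, since $\I$ and $\I^\star$ are both dense.

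\begin{lemma}
\label{injection}
If $\I$ is analytic, $\rk(\I)\geq2$ and $\J\leq_K\I$ is witnessed by an injection $f$, then $\J\sqsubseteq\I$.
\end{lemma}

\begin{proof}
The ideal of finite sets has rank $1$, so there is an infinite $D\in\I$. Redefine $f$ on $D$ so that it maps $D$ bijectively onto $\dom(\J)\setminus f[D^c]$. This changes each preimage only inside $D$.
\end{proof}

A function $f:X\to\mathbb{R}$ on a metrizable space is of Borel class $\alpha$ if preimages of open sets are $\bS^0_{1+\alpha}$. It is the $\I$-limit of $(f_n)$ if $\{n:|f_n(u)-f(u)|\geq\varepsilon\}\in\I$ for all $u\in X$ and $\varepsilon>0$.

\subsection{Fubini sums and canonical ideals}

The $\I$-Fubini sum of ideals $\J_i$, $i\in\dom(\I)$, consists of the subsets $A$ of $\{(i,p):p\in\dom(\J_i)\}$ such that $\{i:A_{(i)}\notin\J_i\}\in\I$, where $A_{(i)}=\{p:(i,p)\in A\}$. We call $\I$ the outer ideal of the sum. If $\J_i=\J$ for all $i$, the sum is denoted by $\I\otimes\J$.

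Let $\fin^1=\fin$ be the ideal of finite subsets of $\omega$, and let $\fin^{\alpha+1}=\fin\otimes\fin^\alpha$. For a limit $\lambda$, the ideal $\fin^\lambda$ is the Fubini sum of $(\fin^\alpha)_{0<\alpha<\lambda}$ over the ideal of bounded subsets of $\lambda\setminus\{0\}$.

One puts $\fin_{\alpha+1}=\fin^{1+\alpha}$. For a limit $\lambda$, the ideal $\fin_\lambda$ is an inductive limit of the ideals $\fin^\alpha$, $\alpha<\lambda$ (see \cite[Section 6.2]{Debs} and \cite[Sections 2 and 3]{IndLim}). So it is generated by the sets $(\pi_\alpha^{-1}[P])^c$, where $P\in(\fin^\alpha)^\star$, for certain partial maps $\pi_\alpha$ into $\dom(\fin^\alpha)$. The choice of these maps will not matter. By \cite[Theorem 6.5]{Debs}, $\rk(\fin_\alpha)=\alpha$ for all $0<\alpha<\omega_1$.

\subsection{Ideals with an $\omega^\omega$-base}

We order $\omega^\omega$ coordinatewise, and boundedness of its subsets refers to this order. For $s\in\omega^{<\omega}$ let $[s]=\{x\in\omega^\omega:s\subseteq x\}$.

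\begin{definition}
Let $\I$ be a family of sets closed under subsets and finite unions. An \emph{$\omega^\omega$-base} of $\I$ is a family $(H_x)_{x\in\omega^\omega}$ of members of $\I$ such that $H_x\subseteq H_y$ for $x\leq y$, and every member of $\I$ is contained in some $H_x$.
\end{definition}

Suppose that $(H^n_x)$ is an $\omega^\omega$-base of $\I_n$ for each $n$. The orders $(\omega^\omega)^\omega$ and $\omega\times(\omega^\omega)^\omega$ are isomorphic to $\omega^\omega$. Hence the sets $\bigcap_nH^n_{x_n}$ form an $\omega^\omega$-base of $\bigcap_n\I_n$, and the sets $\bigcup_{n\leq k}H^n_{x_n}$ form one for the family generated by $\bigcup_n\I_n$. If $\I$ has an $\omega^\omega$-base $(H_x)$, then so does the $\I$-Fubini sum of $(\I_n)$: take the sets whose $n$-th section is full for $n\in H_x$ and equals $H^n_{x_n}$ otherwise. Bases also pass to restrictions and preimages.

It follows that the following ideals have $\omega^\omega$-bases:
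\begin{itemize}
\item all $\fin^\alpha$ and $\fin_\alpha$;
\item $\fin'_\omega$ and the counterexample from \cite{Pelayo}, each of which is generated by countably many copies of ideals $\fin^n$;
\item $\mathcal{CEI}=(\{\emptyset\}\otimes\fin^3)\cap(\fin^3\otimes\{\emptyset\})$;
\item all ideals of countable type, i.e., those obtained from the families $\cP(\omega\setminus\{p\})$ by repeated countable intersections and increasing countable unions.
\end{itemize}

Given an ideal $\I$ on $\omega$ with an $\omega^\omega$-base $(H_x)$, put
$$\I_s=\{A\subseteq\omega:\ \exists_{x\in[s]}\ A\subseteq H_x\}\quad\text{and}\quad W_s=\bigcup\I_s$$
for $s\in\omega^{<\omega}$. Each $\I_s$ is closed under subsets and finite unions, and $\I_\emptyset=\I$. The next lemma is a standard argument about monotone families (cf. \cite{Banakh}).

\begin{lemma}
\label{fusion}
If $x\in[s]$ and $A_t\in\I_{x|(|s|+t)}$ for all $t\in\omega$, then $\bigcup_tA_t\in\I_s$. Moreover, each $\I_s$ is analytic. In particular, $\I$ is analytic.
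\end{lemma}

\begin{proof}
Choose $y_t\in[x|(|s|+t)]$ with $A_t\subseteq H_{y_t}$. At each coordinate almost all $y_t$ agree with $x$. So $y=\sup_ty_t$ is an element of $[s]$, and $\bigcup_tA_t\subseteq H_y$.

Next, $A\in\I_s$ if and only if $A\subseteq\bigcap_tW_{x|t}$ for some $x\in[s]$. One implication is clear, and for the other we apply the first part to $A_t=A\cap[0,t]$. Thus $\I_s$ is the projection of a closed set.
\end{proof}

\section{Ranks and ideal limits}

In this section $\I$ is an ideal on $\omega$ with a fixed $\omega^\omega$-base $(H_x)$.

\begin{definition}
Let $Z$ be a set and $c:Z\times Z\to\omega$ a symmetric function. For $P,Q\subseteq Z$ and $\xi<\omega_1$ we define $P\perp^c_\xi Q$ by recursion:
\begin{itemize}
\item $P\perp^c_0Q$ if $c$ is bounded on $P\times Q$;
\item for $\xi>0$, $P\perp^c_\xi Q$ if $P=\bigcup_{n\in\omega}P_n$, where $Q\perp^c_{\xi_n}P_n$ for some $\xi_n<\xi$.
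\end{itemize}
On $\omega^\omega$ we use the function $d(x,y)=\mu(H_x\cup H_y)$. Let $\rho(\I)$ be the least $\xi$ with $\omega^\omega\perp^d_\xi\omega^\omega$, or $\omega_1$ if there is none.
\end{definition}

Informally, two players hold $p\in P$ and $q\in Q$ and send each other natural numbers until they can bound $c(p,q)$. The relation $\perp^c_\xi$ passes to subsets and becomes weaker as $\xi$ grows. For $\xi>0$ it is preserved by countable unions in the first argument.

The following lemma is the key step. It says that a problem solvable in $\xi$ rounds reduces to any problem on $\omega^\omega$ which is not solvable in $\xi$ rounds when the other player starts.

\begin{lemma}
\label{wadge}
Suppose that $P\perp^c_\xi Q$, and that $R,S\subseteq\omega^\omega$ satisfy $S\not\perp^d_\xi R$. Then there are bounded sets $\varphi(p)\subseteq R$, for $p\in P$, and $\psi(q)\subseteq S$, for $q\in Q$, such that
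$$\forall_{p\in P}\ \forall_{q\in Q}\ \exists_{x\in\varphi(p)}\ \exists_{y\in\psi(q)}\ \ d(x,y)\geq c(p,q).$$
\end{lemma}

\begin{proof}
We use induction on $\xi$. For $\xi=0$ choose $x\in R$ and $y\in S$ such that $d(x,y)$ bounds $c$ on $P\times Q$, and put $\varphi(p)=\{x\}$ and $\psi(q)=\{y\}$.

Let $\xi>0$ and $P=\bigcup_nP_n$, where $Q\perp^c_{\xi_n}P_n$ and $\xi_n<\xi$. There is $z\in S$ such that
$$R\not\perp^d_{\xi_n}S\cap[z|n]\quad\text{for all }n\in\omega.$$
Indeed, otherwise $S$ would be the union of countably many sets $S\cap[s]$ with $R\perp^d_{\xi_{|s|}}S\cap[s]$, and this would give $S\perp^d_\xi R$.

For each $n$ apply the induction hypothesis, with the roles of the two sides exchanged, to $Q\perp^c_{\xi_n}P_n$ and $R\not\perp^d_{\xi_n}S\cap[z|n]$. We obtain bounded sets $\psi_n(q)\subseteq S\cap[z|n]$, for $q\in Q$, and $\varphi_n(p)\subseteq R$, for $p\in P_n$. Let $\varphi(p)=\varphi_n(p)$ for the least $n$ with $p\in P_n$, and let $\psi(q)=\bigcup_n\psi_n(q)$. The set $\psi(q)$ is bounded, because for $n>k$ all members of $\psi_n(q)$ take the value $z(k)$ at $k$. The required inequality is inherited from $\varphi_n$ and $\psi_n$.
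\end{proof}

\begin{proposition}
\label{universal}
Let $0<\xi<\omega_1$ and $\xi\leq\rho(\I)$. If $Z\perp^c_\xi Z$, then there is $\chi:Z\to\I$ such that
$$n\notin\chi(p)\cup\chi(q)\ \Longrightarrow\ c(p,q)\leq n$$
for all $p,q\in Z$ and $n\in\omega$.
\end{proposition}

\begin{proof}
Write $Z=\bigcup_mZ_m$, where $Z\perp^c_{\xi_m}Z_m$ and $\xi_m<\xi$. As $\xi_m<\rho(\I)$, Lemma \ref{wadge} applies with $R=S=\omega^\omega$. It gives bounded sets $\varphi_m(p)$, for $p\in Z$, and $\psi_m(q)$, for $q\in Z_m$. Let $m(p)$ be the least $m$ with $p\in Z_m$. Put $\chi(p)=H_z$, where $z$ is an upper bound of
$$\psi_{m(p)}(p)\cup\bigcup_{m\leq m(p)}\varphi_m(p).$$
Given $p$ and $q$, we may assume by symmetry that $m(q)\leq m(p)$. Take $x\in\varphi_{m(q)}(p)$ and $y\in\psi_{m(q)}(q)$ with $d(x,y)\geq c(p,q)$. Then $H_x\subseteq\chi(p)$ and $H_y\subseteq\chi(q)$, so $c(p,q)\leq\mu(\chi(p)\cup\chi(q))$.
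\end{proof}

\begin{proposition}
\label{lower}
Let $0<\alpha<\omega_1$ and $1+\alpha\leq\rho(\I)$. Then every real function of Borel class $\alpha$ on a metrizable space is an $\I$-limit of continuous functions.
\end{proposition}

\begin{proof}
Let $(X,\delta)$ be a metric space. Put $b(u,v)=\lceil1/\delta(u,v)\rceil$ for $u\neq v$, and $b(u,u)=0$. We first check that
\begin{equation}
\label{borel}
E\perp^b_\eta X\setminus E\quad\text{for all }\eta\geq1\text{ and }E\in\bS^0_\eta.
\end{equation}
An open $E$ is the union of the sets $\{u:\delta(u,X\setminus E)\geq2^{-n}\}$, which settles $\eta=1$. If $E=\bigcup_nE_n$ with $E_n\in\bP^0_{\eta_n}$ and $1\leq\eta_n<\eta$, then by induction $X\setminus E_n\perp^b_{\eta_n}E_n$. Hence $X\setminus E\perp^b_{\eta_n}E_n$, and \eqref{borel} follows.

Let $f:X\to\mathbb{R}$ be of Borel class $\alpha$. Let $Z$ consist of the pairs $(u,V)$ such that $u\in X$ and $V$ is an open interval with rational endpoints containing $f(u)$. Put
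$$c((u,V),(u',V'))=\begin{cases}b(u,u')&\text{if }V\cap V'=\emptyset,\\0&\text{otherwise.}\end{cases}$$
The set $Z$ is a countable union of sets $E\times\{V\}$, where $E\subseteq f^{-1}[V]$ is $\bP^0_\eta$ for some $1\leq\eta<1+\alpha$. For such a set and any $V'$ we have $f^{-1}[V']\times\{V'\}\perp^c_\eta E\times\{V\}$. This is trivial if $V'$ meets $V$, and otherwise it follows from \eqref{borel} applied to $X\setminus E$. Taking the union over $V'$ we get $Z\perp^c_\eta E\times\{V\}$. Therefore $Z\perp^c_{1+\alpha}Z$. Let $\chi$ be given by Proposition \ref{universal}.

Fix $n$ and let $Z_n=\{p\in Z:n\notin\chi(p)\}$. If $(u,V),(u',V')\in Z_n$ and $\delta(u,u')<1/(n+1)$, then $V\cap V'\neq\emptyset$. Choose a locally finite continuous partition of unity $(g_k)_{k\in K}$ on $X$ such that each set $\{g_k>0\}$ has diameter less than $1/(n+1)$. For a fixed $k$, consider all intervals $\overline{V}$ such that $(u,V)\in Z_n$ for some $u$ with $g_k(u)>0$. These compact intervals meet pairwise, so some $r_k\in\mathbb{R}$ belongs to all of them.

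The function $f_n=\sum_kr_kg_k$ is continuous, and $f_n(u)\in\overline{V}$ whenever $(u,V)\in Z_n$. So for every $(u,V)\in Z$ we have $\{n:f_n(u)\notin\overline{V}\}\subseteq\chi(u,V)\in\I$. Thus $f$ is the $\I$-limit of $(f_n)$.
\end{proof}

\begin{lemma}
\label{separation}
For each $n\in\omega$ let $U_n$ and $V_n$ be disjoint open subsets of a metrizable space $X$. For $P\subseteq\omega^\omega$ put
$$U(P)=\bigcup_{x\in P}\bigcap_{n\notin H_x}U_n\quad\text{and}\quad V(P)=\bigcup_{x\in P}\bigcap_{n\notin H_x}V_n.$$
If $P\perp^d_\xi Q$, then some $\bS^0_{\max(1,\xi)}$ set contains $U(P)$ and is disjoint from $V(Q)$.
\end{lemma}

\begin{proof}
If $d\leq N$ on $P\times Q$, take the open set $\bigcup_{x\in P}\bigcap\{U_n:n\leq N,\ n\notin H_x\}$. It misses $V(Q)$, since for $x\in P$ and $y\in Q$ some $n\leq N$ lies outside $H_x\cup H_y$. This settles $\xi=0$, and taking unions settles $\xi=1$.

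Let $\xi\geq2$ and $P=\bigcup_mP_m$, where $Q\perp^d_{\xi_m}P_m$ and $\xi_m<\xi$. The induction hypothesis, with $U_n$ and $V_n$ exchanged, gives sets $T_m\in\bS^0_{\max(1,\xi_m)}$ containing $V(Q)$ and disjoint from $U(P_m)$. Then $\bigcup_m(X\setminus T_m)$ is as required.
\end{proof}

\begin{theorem}
\label{limits}
Let $\I$ be an ideal with an $\omega^\omega$-base. Then $\rho(\I)=1+\rk(\I)$. On every metrizable space, the $\I$-limits of sequences of continuous real functions are exactly the functions of Borel class $\rk(\I)$.
\end{theorem}

\begin{proof}
Put $\alpha=\rk(\I)\geq1$. In Lemma \ref{separation} take $X=\cP(\omega)$, $U_n=\{A:n\notin A\}$ and $V_n=\{A:n\in A\}$. Then $U(\omega^\omega)=\I$ and $V(\omega^\omega)=\I^\star$, so $\rho(\I)\geq1+\alpha$.

Suppose that $\rho(\I)>1+\alpha$. Pick $E\subseteq2^\omega$ in $\bP^0_{1+\alpha}\setminus\bS^0_{1+\alpha}$. Its characteristic function is of Borel class $\alpha+1$, so by Proposition \ref{lower} it is the $\I$-limit of some continuous $f_n$. Choose clopen sets $K_n$ with $\{f_n\leq1/3\}\subseteq K_n\subseteq\{f_n<2/3\}$. The continuous map $u\mapsto\{n:u\in K_n\}$ sends $E$ into $\I$ and its complement into $\I^\star$. So $E$ is the preimage of a $\bS^0_{1+\alpha}$ set separating $\I$ from $\I^\star$, a contradiction. Hence $\rho(\I)=1+\alpha$.

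By Proposition \ref{lower}, all functions of Borel class $\alpha$ are $\I$-limits of continuous ones. Conversely, let $f$ be the $\I$-limit of continuous $f_n$. For $q\in\mathbb{Q}$ apply Lemma \ref{separation} to $U_n=\{f_n<q\}$ and $V_n=\{f_n>q\}$. We get $T_q\in\bS^0_{1+\alpha}$ with $\{f<q\}\subseteq T_q\subseteq\{f\leq q\}$. Thus $\{f<r\}=\bigcup_{q<r}T_q$ is $\bS^0_{1+\alpha}$ for every real $r$. The same holds for $-f$, so $f$ is of Borel class $\alpha$.
\end{proof}

\section{The modified conjecture}

A family of sets is \emph{intersecting} if any two of its members, not necessarily distinct, have a common element. A maximal intersecting family $\M\subseteq\cP([0,n])$ is closed under supersets and contains exactly one of any two complementary sets. It can be viewed as the family of winning coalitions of a voting rule.

\begin{definition}
Let $\Omega$ be the set of pairs $(n,\M)$, where $n\in\omega$ and $\M$ is a maximal intersecting family of subsets of $[0,n]$. For $A\subseteq\omega$ put
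$$\widehat{A}=\{(n,\M)\in\Omega:\ A\cap[0,n]\in\M\}.$$
For an ideal $\J$ on $\omega$ let $\Maj(\J)=\{B\subseteq\Omega:\ \exists_{A\in\J}\ B\subseteq\widehat{A}\}$.
\end{definition}

\begin{lemma}
\label{maj}
$\Maj(\J)$ is an ideal and $\J\leq_M\Maj(\J)\leq_K\J$. If $\J$ has an $\omega^\omega$-base, then so does $\Maj(\J)$, and their ranks are equal.
\end{lemma}

\begin{proof}
The map $A\mapsto\widehat{A}$ is continuous and preserves inclusion and complements. So $\Maj(\J)$ is closed under finite unions. It contains all singletons, as $(n,\M)\in\widehat{[0,n]}$. Define $g:\omega\to\Omega$ by $g(n)=(n,\{K\subseteq[0,n]:n\in K\})$. Then $g^{-1}[\widehat{A}]=A$, so $\Omega\notin\Maj(\J)$. The maps $A\mapsto\widehat{A}$ and $g$ witness the two inequalities, and the first of them sends a base to a base.
\end{proof}

\begin{theorem}
\label{main}
For ideals $\I$ and $\J$ on $\omega$ with $\omega^\omega$-bases the following are equivalent:
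\begin{itemize}
\item[(a)] $\rk(\J)\leq\rk(\I)$;
\item[(b)] $\J\leq_M\I$;
\item[(c)] $\Maj(\J)\leq_K\I$.
\end{itemize}
If $\rk(\J)\geq2$, they are also equivalent to:
\begin{itemize}
\item[(d)] $\Maj(\J)\sqsubseteq\I$.
\end{itemize}
\end{theorem}

\begin{proof}
The implications (d)$\implies$(c) and (b)$\implies$(a) are clear, and (c)$\implies$(b) follows from Lemma \ref{maj}.

Assume (a). Let $(G_z)$ be an $\omega^\omega$-base of $\J$ and put $c(z,z')=\mu(G_z\cup G_{z'})$. By Theorem \ref{limits}, the ordinal $\xi=1+\rk(\J)$ satisfies $\omega^\omega\perp^c_\xi\omega^\omega$ and $\xi\leq\rho(\I)$. Let $\chi:\omega^\omega\to\I$ be given by Proposition \ref{universal}. Its defining property says that for each $n$ the family
$$\left\{[0,n]\setminus G_z:\ z\in\omega^\omega,\ n\notin\chi(z)\right\}$$
is intersecting. Extend it to a maximal intersecting family $\M_n\subseteq\cP([0,n])$, and define an injection $f:\omega\to\Omega$ by $f(n)=(n,\M_n)$.

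Let $A\in\J$, say $A\subseteq G_z$. If $n\notin\chi(z)$, then $A$ is disjoint from the member $[0,n]\setminus G_z$ of $\M_n$, so $f(n)\notin\widehat{A}$. Hence $f^{-1}[\widehat{A}]\subseteq\chi(z)\in\I$. This proves (c). If $\rk(\J)\geq2$, then Lemma \ref{injection} gives (d).
\end{proof}

\begin{corollary}
\label{modified}
Let $\I$ be an ideal with an $\omega^\omega$-base and $0<\alpha<\omega_1$. Then:
\begin{itemize}
\item[(i)] $\rk(\I)\geq\alpha$ if and only if $\fin_\alpha\leq_M\I$;
\item[(ii)] $\rk(\I)\leq\alpha$ if and only if $\I\leq_M\fin_\alpha$;
\item[(iii)] for $\alpha\geq2$, $\rk(\I)\geq\alpha$ if and only if $\Maj(\fin_\alpha)\sqsubseteq\I$.
\end{itemize}
\end{corollary}

In particular, $\fin_\omega\leq_M\fin'_\omega$ and $\fin^3\leq_M\mathcal{CEI}$, although $\sqsubseteq$ fails in both cases.

\begin{remark}
The families $\M_n$ from the proof convert $\J$-limits into $\I$-limits by a fixed formula. If $(a_k)$ is any real sequence with $\J$-limit $a$, then the numbers
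$$a'_n=\max_{K\in\M_n}\min_{k\in K}a_k$$
have $\I$-limit $a$. Indeed, suppose that $\{k:|a_k-a|\geq\varepsilon\}\subseteq G_z$ and $n\notin\chi(z)$. The set $[0,n]\setminus G_z$ belongs to $\M_n$ and meets all members of $\M_n$, so $|a'_n-a|<\varepsilon$. Consequently, two ideals with $\omega^\omega$-bases and equal ranks produce the same limits from any lattice of real functions on any set.
\end{remark}

\section{When does an ideal contain $\fin^\alpha$?}

From now on, \emph{measurable} means measurable with respect to the $\sigma$-algebra generated by the analytic sets. Measurable functions on Polish spaces have the Baire property. If $F$ is measurable and $g$ is Borel, then $F\circ g$ is measurable.

For $\bA=(A_i)_{i\in\omega}\in\cP(\omega)^\omega$ let $\bigcup\bA=\bigcup_iA_i$, and let $\bA^{-i}$ be the sequence obtained from $\bA$ by replacing $A_i$ with $\emptyset$.

\begin{definition}
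A \emph{strategy} is a sequence $(F_i)_{i\in\omega}$ of measurable functions from $\cP(\omega)^\omega$ to $\omega$. The \emph{guess} of player $i$ at $\bA$ is $F_i(\bA^{-i})$. It is \emph{wrong} if it is smaller than $\mu(\bigcup\bA)$.
\end{definition}

Fix $0<\alpha<\omega_1$ and an enumeration $(e_t)_{t\in\omega}$ of $\alpha$, possibly with repetitions.

\begin{definition}
Let $0<\beta\leq\alpha$. An indexed family of natural numbers is \emph{$\beta$-small} if it is finite and, when it is listed with repetitions as $v_0\leq\ldots\leq v_{k-1}$, there are $t_j\leq v_j$ such that
$$\beta>e_{t_0}>\ldots>e_{t_{k-1}}>0.$$
A strategy is an \emph{$\alpha$-strategy for $\I$} if the family of wrong guesses is $\alpha$-small at every $\bA$ with $\bigcup\bA\in\I$.
\end{definition}

The empty family is $\beta$-small. A $\beta$-small family stays $\beta$-small if we delete some of its members or increase them. An $n$-small family has fewer than $n$ members.

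We will show that an ideal with an $\omega^\omega$-base has either a copy of $\fin^\alpha$ or an $\alpha$-strategy. First we check that no ideal has both.

\begin{proposition}
\label{obstruction}
If $\I$ is any ideal on $\omega$ with $\fin^\alpha\leq_K\I$, then there is no $\alpha$-strategy for $\I$.
\end{proposition}

\begin{proof}
Unfold the definition of $\fin^\alpha$ into a well-founded tree with ordinal labels $\ell(\tau)$. The root has label $\alpha$. A node with label $\beta+1$ has $\omega$ children with label $\beta$. A node with a limit label $\lambda$ has one child with label $\beta$ for each $0<\beta<\lambda$. The leaves are the nodes with label $0$, and we identify them with the points of $\dom(\fin^\alpha)$. Assign distinct natural numbers $\#\tau$ to the nodes so that parents precede their children.

Call a child $\sigma$ of $\tau$ \emph{$m$-poor} if $\#\sigma<m$, or $\ell(\sigma)<e_t<\ell(\tau)$ for some $t<m$. The $m$-poor children of $\tau$ form a member of the outer ideal at $\tau$: there are finitely many of them if $\ell(\tau)$ is a successor, and their labels are bounded below $\ell(\tau)$ if it is a limit.

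For $h\in\omega^\omega$ let $L(h)$ be the set of leaves whose branch passes from some node $\tau$ to an $h(r)$-poor child of $\tau$, for some $r\leq\#\tau$. Induction on the labels shows that $L(h)\in\fin^\alpha$. The map $h\mapsto L(h)$ is continuous and increasing.

Let $f$ witness $\fin^\alpha\leq_K\I$ and let $(F_i)$ be a strategy. Consider the Polish space
$$Y=\prod_{i\in\omega}\{h_i\in\omega^\omega:\ h_i(r)=0\text{ for all }r<i\}.$$
With $(h_i)\in Y$ associate $\bA=(f^{-1}[L(h_i)])_{i\in\omega}$. The set $\{h_i:i\in\omega\}$ is bounded, so $\bigcup\bA\in\I$. The guess of player $i$ is a Baire measurable function of $(h_l)_{l\neq i}$.

We build a decreasing sequence of nonempty basic open subsets of $Y$, each given by finite initial segments (stems) of finitely many $h_l$. We also choose numbers $0=m_0<m_1<\ldots$, so that at the start of stage $i$ the stem of $h_i$ has length at most $m_i$.

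At stage $i$ first extend the stems of some $h_l$, $l\neq i$, so that the guess of player $i$ has a constant value $N_i$ on a comeager part of the resulting open set. Put $M_i=\max(N_0,\ldots,N_i)$. Choose $m_{i+1}$ greater than $m_i$, $M_i$, the lengths of all stems, and all $\#f(p)$ with $p\leq M_i$. Finally, extend the stem of $h_i$ so that $h_i(m_i)=m_{i+1}$. This is possible because $m_i\geq i$ and the value $h_i(m_i)$ has not yet been fixed.

If all the families $(M_0,\ldots,M_k)$ were $\alpha$-small, K\"onig's lemma would give an infinite decreasing sequence of ordinals. Let $k$ be the least number for which $(M_0,\ldots,M_k)$ is not $\alpha$-small. Then $(N_0,\ldots,N_k)$ is not $\alpha$-small either. By the minimality of $k$, there are $t_j\leq M_j$, for $j<k$, with $\alpha>e_{t_0}>\ldots>e_{t_{k-1}}>0$.

In the open set obtained after stage $k$ choose $(h_i)$ at which the players $0,\ldots,k$ guess $N_0,\ldots,N_k$. It suffices to show that all these guesses are wrong. Let $p=\mu(\bigcup\bA)$, and let $\tau_0,\tau_1,\ldots$ be the branch leading from the root to $f(p)$.

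Suppose that $j\leq k$, $\tau_j$ is not a leaf and $\#\tau_j\geq m_j$. Since $f(p)\notin L(h_j)$ and $h_j(m_j)=m_{j+1}$, the node $\tau_{j+1}$ is not $m_{j+1}$-poor. So $\#\tau_{j+1}\geq m_{j+1}$. If in addition $j<k$ and $\ell(\tau_j)>e_{t_j}$, then $t_j<m_{j+1}$ gives $\ell(\tau_{j+1})\geq e_{t_j}>0$. By induction, $\tau_{k+1}$ exists and
$$\#f(p)\geq\#\tau_{k+1}\geq m_{k+1}.$$
The choice of $m_{k+1}$ now gives $p>M_k$, as needed.
\end{proof}

For the converse, fix an ideal $\I$ on $\omega$ with an $\omega^\omega$-base. Recall the families $\I_s$ and the sets $W_s$ from Section 2.

\begin{definition}
Let $B\subseteq\omega$, $s\in\omega^{<\omega}$ and $0<\beta<\omega_1$. By recursion on $\beta$, the pair $(B,s)$ is \emph{$\beta$-rich} if $B\cup W_s=\omega$ and
$$\exists_{x\in[s]}\ \forall_{0<\gamma<\beta}\ \forall_{t\in\omega}\ \exists_{C\in\I_s}\ \ (B\cup C,\,x|t)\text{ is }\gamma\text{-rich}.$$
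\end{definition}

For $\beta=1$ the displayed condition is vacuous. By induction and Lemma \ref{fusion}, the set of all $B$ such that $(B,s)$ is $\beta$-rich is analytic.

\begin{lemma}
\label{rich}
If $(B,s)$ is $\beta$-rich, then there is an injection $f:\omega\setminus B\to\dom(\fin^\beta)$ such that $f^{-1}[A]\in\I_s$ for all $A\in\fin^\beta$.
\end{lemma}

\begin{proof}
For $\beta=1$ take the identity, as finite subsets of $W_s$ belong to $\I_s$.

Let $\beta>1$, so that $\fin^\beta$ is a Fubini sum. Choose distinct indices $i_0,i_1,\ldots$ of its summands such that each member of the outer ideal contains only finitely many of them. The summand with index $i_t$ is $\fin^{\beta_t}$ for some $0<\beta_t<\beta$.

Let $x$ witness richness, and pick $C_t\in\I_s$ such that $(B\cup C_t,\,x|(|s|+t))$ is $\beta_t$-rich. The induction hypothesis gives injections $f_t:\omega\setminus(B\cup C_t)\to\dom(\fin^{\beta_t})$ with $f_t^{-1}[A]\in\I_{x|(|s|+t)}$ for all $A\in\fin^{\beta_t}$. We may enlarge the sets $C_t$ within $\I_s$ and restrict the maps $f_t$ accordingly. As $B\cup W_s=\omega$, we can thus assume that $(C_t)$ is increasing and covers $\omega\setminus B$.

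On $C_1\setminus B$ let $f$ be any injection into the summand with index $i_0$. For $t\geq1$ and $p\in C_{t+1}\setminus(B\cup C_t)$ put $f(p)=(i_t,f_t(p))$. Given $A\in\fin^\beta$, choose $m\geq1$ with $A_{(i_t)}\in\fin^{\beta_t}$ for all $t\geq m$. Then
$$f^{-1}[A]\subseteq C_m\cup\bigcup_{t\geq m}f_t^{-1}\left[A_{(i_t)}\right],$$
and this set belongs to $\I_s$ by Lemma \ref{fusion}.
\end{proof}

\begin{lemma}
\label{poor}
For all $0<\beta\leq\alpha$ and $s\in\omega^{<\omega}$ there are measurable functions $F^{\beta,s}_i:\cP(\omega)\times\cP(\omega)^\omega\to\omega$, $i\in\omega$, with the following property. Suppose that $B\in\I$, the pair $(B,s)$ is not $\beta$-rich and $\bigcup\bA\in\I_s$. Then those of the numbers $F^{\beta,s}_i(B,\bA^{-i})$ which are smaller than $\mu(B\cup\bigcup\bA)$ form a $\beta$-small family.
\end{lemma}

\begin{proof}
Enumerate $\omega^{<\omega}\times\omega$ as $(s_k,t_k)_{k\in\omega}$ so that $t_k\leq k$, and write $\gamma_k=e_{t_k}$. We proceed by recursion on $\beta$, for all $s$ simultaneously.

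If $B\cup W_s\neq\omega$, put $F^{\beta,s}_i(B,\bA)=\mu(B\cup W_s)$. In this case the family in question is empty, because $\bigcup\bA\subseteq W_s$.

Now let $B\cup W_s=\omega$. Call $k$ \emph{admissible} for a pair of sets $(B,A)$ if:
\begin{itemize}
\item $0<\gamma_k<\beta$ and $A\in\I_{s_k}$;
\item there is no $C\in\I_s$ such that $(B\cup C,s_k)$ is $\gamma_k$-rich.
\end{itemize}
Let $k(B,A)$ be the least admissible $k$, or $0$ if there is none. This is a measurable function. If $(B,s)$ is not $\beta$-rich and $A\in\I_s$, then an admissible $k$ exists. Indeed, take $x\in[s]$ with $A\subseteq H_x$. Then $A\in\I_{x|t}$ for all $t$, and $x$ does not witness richness.

Put $r_i(B,\bA)=\max(i,k(B,\bigcup\bA))$. Let $F^{\beta,s}_i(B,\bA)$ be the maximum of $r_i(B,\bA)$ and the finitely many numbers
$$F^{\gamma_k,s_k}_i(B\cup A_j,\bA^{-j}),\qquad\text{where }j,k\leq r_i(B,\bA)\text{ and }0<\gamma_k<\beta.$$
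This function is measurable.

Let $B$ and $\bA$ be as in the statement. Write $r_i=r_i(B,\bA^{-i})$, $u_i=F^{\beta,s}_i(B,\bA^{-i})$ and $p=\mu(B\cup\bigcup\bA)$. Choose $j$ for which $r_j$ is smallest, and let $k=k(B,\bigcup\bA^{-j})$. Put $B'=B\cup A_j$ and $\bA'=\bA^{-j}$. By admissibility, $(B',s_k)$ is not $\gamma_k$-rich and $\bigcup\bA'\in\I_{s_k}$. Moreover, $\mu(B'\cup\bigcup\bA')=p$. So, by the induction hypothesis, those of the numbers
$$u'_i=F^{\gamma_k,s_k}_i\left(B',(\bA')^{-i}\right)$$
which are smaller than $p$ form a $\gamma_k$-small family.

For $i\neq j$ we have $j,k\leq r_j\leq r_i$, and the $j$-th term of $\bA^{-i}$ is $A_j$. Hence $u'_i$ occurs in the maximum defining $u_i$, so $u_i\geq u'_i$. Therefore the family $(u_i:\ i\neq j,\ u_i<p)$ is $\gamma_k$-small. All its members are at least $r_j$, while $t_k\leq k\leq r_j$ and $e_{t_k}=\gamma_k<\beta$. So adding $r_j$ to it produces a $\beta$-small family. It remains to increase $r_j$ to $u_j$, and to delete it if $u_j\geq p$.
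\end{proof}

\begin{theorem}
\label{hats}
Let $\I$ be an ideal on $\omega$ with an $\omega^\omega$-base and $0<\alpha<\omega_1$. Then exactly one of the following holds:
\begin{itemize}
\item[(a)] $\fin^\alpha\sqsubseteq\I$;
\item[(b)] there is an $\alpha$-strategy for $\I$.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition \ref{obstruction} the two conditions exclude each other. For $\alpha=1$ condition (a) always holds, so let $\alpha\geq2$. If $(\emptyset,\emptyset)$ is $\alpha$-rich, then Lemma \ref{rich} gives an injection witnessing $\fin^\alpha\leq_K\I$. In particular $\rk(\I)\geq2$, and (a) follows from Lemma \ref{injection}. Otherwise, by Lemma \ref{poor}, the functions $F_i(\bA)=F^{\alpha,\emptyset}_i(\emptyset,\bA)$ form an $\alpha$-strategy for $\I$.
\end{proof}

\begin{remark}
A copy of $\fin^\alpha$ has an $\omega^\omega$-base. So an arbitrary ideal on $\omega$ contains no copy of $\fin^\alpha$ if and only if each of its subideals with an $\omega^\omega$-base has an $\alpha$-strategy.
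\end{remark}

At finite levels the theorem takes a simpler form.

\begin{corollary}
\label{finite}
For an ideal $\I$ on $\omega$ with an $\omega^\omega$-base and $2\leq n<\omega$ the following are equivalent:
\begin{itemize}
\item[(a)] $\fin^n\not\sqsubseteq\I$;
\item[(b)] some strategy makes fewer than $n$ wrong guesses at each $\bA$ with $\bigcup\bA\in\I$;
\item[(c)] there are measurable $F_0,\ldots,F_{n-1}:\cP(\omega)^{n-1}\to\omega$ such that
$$\mu(A_0\cup\ldots\cup A_{n-1})\leq\max_{i<n}F_i\left((A_l)_{l\neq i}\right)\quad\text{for all }A_0,\ldots,A_{n-1}\in\I;$$
\item[(d)] $\fin^n\not\leq_K\I$.
\end{itemize}
\end{corollary}

\begin{proof}
(a)$\implies$(b): This follows from Theorem \ref{hats}.

(b)$\implies$(c): Use sequences with $A_i=\emptyset$ for $i\geq n$.

(c)$\implies$(d): Take $\alpha=n$ and an enumeration with $e_t=t$ for $t<n$. We may assume that all values of the $F_i$ are at least $n$. A family of such values is $n$-small exactly when it has fewer than $n$ members. If $\fin^n\leq_K\I$, run the proof of Proposition \ref{obstruction} with only the coordinates $h_0,\ldots,h_{n-1}$ and the stages $i<n$. There $k=n-1$, so all $n$ guesses are wrong, contrary to (c).

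(d)$\implies$(a): This is clear.
\end{proof}

By \cite[Theorem 5.1]{IndLim}, an ideal contains a copy of $\fin'_\omega$ if and only if it contains copies of all $\fin^n$. So for $\I$ with an $\omega^\omega$-base, $\fin'_\omega\sqsubseteq\I$ holds exactly when no strategy has a uniformly bounded number of errors.

\section{The counterexamples}

By Theorem \ref{limits}, the rank counts the rounds needed by two players to bound a point outside their sets. By Corollary \ref{finite}, copies of $\fin^n$ count the players who can be made wrong simultaneously. An ideal containing $\fin^n$ has rank at least $n$, and an analytic ideal of rank at least $2$ contains $\fin^2$. We show that there is no other relation between the rank and the largest such $n$. In particular, $\leq_M$ cannot be replaced by $\leq_K$ in Corollary \ref{modified}(i) for any $\alpha\geq3$. The construction imitates the near-unanimity operations of universal algebra \cite{BP}.

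\begin{theorem}
\label{independent}
Let $2\leq n<\omega$ and $n\leq\alpha<\omega_1$. There is an ideal $\I$ with an $\omega^\omega$-base such that $\rk(\I)=\alpha$, $\fin^n\sqsubseteq\I$ and $\fin^{n+1}\not\leq_K\I$.
\end{theorem}

\begin{proof}
Let $\J$ be a copy of $\fin_\alpha$ on $\omega$. Note that $\fin^n\leq_K\J$. For $A\subseteq\omega$ put
$$\widetilde{A}=\left\{v\in\omega^{n+1}:\ |\{i\leq n:v_i\in A\}|\geq2\right\},$$
and let $\I=\{D\subseteq\omega^{n+1}:\ \exists_{A\in\J}\ D\subseteq\widetilde{A}\}$. This is an ideal with an $\omega^\omega$-base. The diagonal map $p\mapsto(p,\ldots,p)$ witnesses $\I\leq_K\J$. The map sending $A$ to the set of all $v$ with at least two of the coordinates $v_0,v_1,v_2$ in $A$ witnesses $\J\leq_M\I$. Thus $\rk(\I)=\alpha$. Fix an enumeration of $\omega^{n+1}$, and compute $\mu$ for its subsets using this enumeration.

Let $\theta(m)$ be the largest coordinate of a point of $\omega^{n+1}$ with index at most $m$. Suppose that $A_0,\ldots,A_{n-1}\in\J$ and $v\notin\bigcup_{i<n}\widetilde{A_i}$. Each $A_i$ contains at most one of the $n+1$ coordinates of $v$, so some coordinate lies in no $A_i$. Hence
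$$\mu\Big(\bigcup_{i<n}A_i\Big)\leq\theta\Big(\mu\Big(\bigcup_{i<n}\widetilde{A_i}\Big)\Big).$$
If $\I$ satisfied condition (c) of Corollary \ref{finite}, then so would $\J$, which is impossible. Therefore $\fin^n\sqsubseteq\I$.

By the Jankov--von Neumann theorem \cite[18.1]{Kechris}, there is a measurable map $a:\cP(\omega^{n+1})\to\J$ with $D\subseteq\widetilde{a(D)}$ for all $D\in\I$. Given $D_0,\ldots,D_n\in\I$, put $v_i=\mu(\bigcup_{l\neq i}a(D_l))$. Only the $l$-th coordinate of $v=(v_0,\ldots,v_n)$ can lie in $a(D_l)$, so $v\notin\bigcup_lD_l$. Let $F_i((D_l)_{l\neq i})$ be the largest index of a point of $[0,v_i]^{n+1}$. If $v_i$ is the largest coordinate of $v$, then this number is at least the index of $v$. So condition (c) of Corollary \ref{finite} holds for $n+1$, and $\fin^{n+1}\not\leq_K\I$.
\end{proof}

\section{Ranks of Fubini sums}

In this section no base is assumed. Let $\I$ be an analytic ideal of rank $\alpha$, and let $\J_i$ be analytic ideals of rank $\xi$. By \cite[Proposition 4.4]{Debs}, the rank of the $\I$-Fubini sum of $(\J_i)$ lies between $\xi+\alpha$ and $\xi+1+\alpha$. We show that the lower bound is always the true value. The selection used in the proof is the one behind the low basis theorem \cite{JS} and Saint Raymond's theorem on quotients \cite{SR}.

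\begin{theorem}
\label{fubini}
Let $\I$ be an analytic ideal on $\omega$, and let $\J_i$, $i\in\omega$, be analytic ideals of rank $\xi$. Then their $\I$-Fubini sum $\mathcal{K}$ has rank $\xi+\rk(\I)$.
\end{theorem}

\begin{proof}
Only the upper bound needs a proof. Put $\alpha=\rk(\I)$ and $X=\cP(\dom(\mathcal{K}))$. Let $\mathcal{S}_i\in\bS^0_{1+\xi}$ separate $\J_i$ from $\J_i^\star$. Apply the reduction property of $\bS^0_{1+\xi}$ to $\{A\in X:A_{(i)}\in\mathcal{S}_i\}$ and $\{A\in X:(A_{(i)})^c\in\mathcal{S}_i\}$. We get disjoint $\bS^0_{1+\xi}$ sets $U_i$ and $V_i$ such that $A\in U_i$ if $A_{(i)}\in\J_i$, and $A\in V_i$ if $A_{(i)}\in\J_i^\star$. For $A\in X$ let
$$K(A)=\left\{D\subseteq\omega:\ \{i:A\in V_i\}\subseteq D\subseteq\{i:A\notin U_i\}\right\}.$$
This is a nonempty compact set. It is contained in $\I$ if $A\in\mathcal{K}$, and in $\I^\star$ if $A\in\mathcal{K}^\star$. By compactness, $K(A)$ is contained in an open set $O$ if and only if finitely many of the constraints defining $K(A)$ already force $D\in O$. So $\{A:K(A)\subseteq O\}$ is $\bS^0_{1+\xi}$.

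Let $\mathcal{T}\in\bS^0_{1+\alpha}$ separate $\I$ from $\I^\star$. Fix a construction of $\mathcal{T}$, as a $\bS^0_{1+\alpha}$ set, from open sets $O_0,O_1,\ldots$. Put $K_0(A)=K(A)$. Let $K_{n+1}(A)=K_n(A)\setminus O_n$ if this set is nonempty, and $K_{n+1}(A)=K_n(A)$ otherwise. Choose $g(A)\in\bigcap_nK_n(A)$. Then
$$g(A)\in O_n\ \Longleftrightarrow\ K_n(A)\subseteq O_n\ \Longleftrightarrow\ K(A)\subseteq O_n\cup\bigcup\{O_m:\ m<n,\ g(A)\notin O_m\}.$$
By induction on $n$, each $g^{-1}[O_n]$ is a finite Boolean combination of $\bS^0_{1+\xi}$ sets. So both this set and its complement are $\bS^0_{1+\xi+1}$.

It follows by induction on $\beta\geq1$ that each $\bS^0_{1+\beta}$ set in the construction of $\mathcal{T}$ has a $\bS^0_{1+\xi+\beta}$ preimage under $g$. As $\alpha\geq1$, the set $g^{-1}[\mathcal{T}]$ is $\bS^0_{1+\xi+\alpha}$. It contains $\mathcal{K}$ and is disjoint from $\mathcal{K}^\star$.
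\end{proof}

\end{document}
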